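\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\Loop}{{\mathcal L}}
\renewcommand{\epsilon}{\varepsilon}

\title[Eigenfunction integrals and looping directions]{A short proof of Wyman's theorem on integrals of eigenfunctions over submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $L^2$-normalized Laplace eigenfunctions $e_\lambda$ of frequency $\lambda$ on a closed Riemannian manifold of dimension $n$, and a smooth measure $d\mu$ of compact support on a submanifold $\Sigma$ of dimension $d$. Wyman proved that
\[
	\int_\Sigma e_\lambda \, d\mu = o(\lambda^{\frac{n-d-1}{2}})
\]
if almost no geodesic leaving $\Sigma$ normally comes back to it normally. We give a short proof of this theorem and of its stronger form for narrow spectral windows. Green's identity turns the integral into the $L^2$ pairing of $e_\lambda$ with one explicit wave leaving $\Sigma$, and Egorov's theorem shows that this wave becomes orthogonal to itself as it propagates. No parametrix for the wave group is needed.
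\end{abstract}

\maketitle


\section{Introduction}

Fix a closed Riemannian manifold $(M,g)$ of dimension $n$, and write $e_\lambda$ for any solution of
\[
	-\Delta_g e_\lambda = \lambda^2 e_\lambda, \qquad \|e_\lambda\|_{L^2(M)} = 1.
\]
We study the integral of $e_\lambda$ over a submanifold as $\lambda \to \infty$. The general bound is a consequence of Zelditch's Kuznecov sum formula.

\begin{thm}[Zelditch \cite{Zel}] \label{standard theorem}
Suppose $\Sigma \subset M$ is a submanifold of dimension $d$, $0 \leq d < n$, with surface measure $d\sigma$, and $d\mu = h \, d\sigma$ for a real function $h \in C_0^\infty(\Sigma)$. Then
\[
	\int_\Sigma e_\lambda \, d\mu = O(\lambda^{\frac{n-d-1}{2}}).
\]
\end{thm}

This bound is attained on the round sphere, where every geodesic is closed. Wyman showed that it can be attained only if many normal geodesics return normally. Write $\Phi_t$ for the geodesic flow on $S^*M$ and $SN^*\Sigma$ for the unit conormal bundle of $\Sigma$. The \emph{looping directions} are the elements of
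\[
	\Loop_\Sigma = SN^*\Sigma \cap \bigcup_{t > 0} \Phi_{-t}(SN^*\Sigma).
\]

\begin{thm}[Wyman \cite{Wym}] \label{looping theorem}
In the setting of Theorem \ref{standard theorem}, suppose $\Loop_\Sigma$ is a null set in $SN^*\Sigma$. Then
\[
	\int_\Sigma e_\lambda \, d\mu = o(\lambda^{\frac{n-d-1}{2}}).
\]
\end{thm}

The case $d = 0$ is due to Sogge and Zelditch \cite{SZ}, and the proof in \cite{Wym} follows their scheme. It splits $\mu$ with pseudodifferential cutoffs and treats the part away from the looping directions by propagation of singularities. The other part requires a microlocalized Kuznecov estimate, which comes from H\"ormander's parametrix for the half-wave group and two rounds of stationary phase. Chang's recent paper \cite{Chang} uses the same ingredients.

Theorem \ref{looping theorem} also follows from later, stronger results. Canzani and Galkowski \cite{CG}, extending their work with Toth on hypersurfaces \cite{CGT}, bound the integral in terms of a defect measure and replace looping directions by recurrent ones. Their method and its quantitative version \cite{CGbeams} rest on microlocal estimates in tubes around normal geodesics and a covering argument; see the survey \cite{Gal}. Wyman and Xi \cite{WX} obtain the improvement from a two-term Kuznecov formula, by way of a wave parametrix and a Tauberian theorem.

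The purpose of this note is a simpler proof of Theorem \ref{looping theorem}. We recover the spectral window estimate of \cite{Wym} as well (Proposition \ref{looping prop}), though we do not pursue the later refinements. The idea is to get rid of the singular measure $\mu$ before doing any microlocal analysis. Let $r$ be the distance to $\Sigma$. One computation with the Laplacian shows that, when tested against eigenfunctions of frequency close to $\lambda$,
\[
	\lambda^{-\frac{n-d-1}{2}} \mu \qquad \text{may be replaced by} \qquad v_\lambda = b \, e^{i\lambda r},
\]
where $b$ is a fixed smooth function supported where $r > 0$. Theorem \ref{standard theorem} is then the Cauchy--Schwarz inequality. Moreover, $|v_\lambda|$ does not depend on $\lambda$, so a null set of directions is disposed of by dominated convergence. This takes the place of the microlocalized Kuznecov estimate and of the estimates in tubes. Besides the Gauss lemma, the Sobolev trace inequality and the Euclidean Green function, we quote only two textbook facts about pseudodifferential operators, stated in Section \ref{tools}.

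The ingredients have a history. The computation is the first step of Hadamard's construction of a parametrix for $\Delta_g + \lambda^2$ (see \cite[\S 17.4]{Hor3}), which Sogge \cite{Sog88} used to bound spectral clusters. We center it on $\Sigma$ instead of a point. For $d = 0$, the result is close to Sogge's representation of an eigenfunction by an integral over an annulus with the distance as phase, which is usually derived from the wave group (see \cite[Theorem 4]{BGT}). Green's formula enters \cite{CGT} in a different way, through a Rellich identity. Proposition \ref{correlation prop} is an instance of the principle that sequences with mutually singular semiclassical measures are asymptotically orthogonal (see \cite{Ger}), and Egorov's theorem is applied to states like $v_\lambda$ in \cite{Sch}. Finally, passing from long times to narrow windows by a Fourier transform is standard, and is also done in \cite{SZ, Wym}.


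\section{Proof of Theorem \ref{standard theorem}} \label{standard section}

Put $k = n - d$ and $P = \sqrt{-\Delta_g}$, and let $\{e_j\}$ be an orthonormal basis with $Pe_j = \lambda_j e_j$. Unmarked norms and inner products are those of $L^2(M)$. Throughout, $\lambda \geq 1$ and $0 < \epsilon \leq 1$, and constants $C$ depend on neither. For a distribution $f$ on $M$, set
\[
	\Pi f = \sum_{\lambda_j \in [\lambda, \lambda + \epsilon]} \langle f, e_j \rangle \, e_j.
\]
Regarding $\mu$ as a distribution on $M$, we have
\begin{equation} \label{window}
	\left| \int_\Sigma e_\lambda \, d\mu \right|^2 \leq \|\Pi \mu\|^2 = \sum_{\lambda_j \in [\lambda, \lambda + \epsilon]} \left| \int_\Sigma e_j \, d\mu \right|^2.
\end{equation}
It is therefore enough to prove the next proposition.

\begin{prop} \label{standard prop}
In the setting of Theorem \ref{standard theorem}, $\|\Pi \mu\|^2 \leq C \lambda^{k-1}$.
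\end{prop}

By a partition of unity and the triangle inequality for $\|\Pi\mu\|$, we may assume, here and in Section \ref{looping section}, that $h$ is supported in a small coordinate patch $U \subset \Sigma$ carrying an orthonormal frame $\nu_1, \ldots, \nu_k$ of the normal bundle. For small $R > 0$, the map
\[
	(x', \bar x) \mapsto \exp_{x'}(\bar x_1 \nu_1 + \cdots + \bar x_k \nu_k), \qquad x' \in U, \quad |\bar x| < R,
\]
gives Fermi coordinates on an open set $\Omega \subset M$. The Riemannian volume is $\theta \, d\sigma(x') \, d\bar x$, where $\theta$ is smooth and positive and $\theta(x',0) = 1$. Let $r = |\bar x|$. The Gauss lemma for submanifolds \cite[Chapter 2]{Gray} says that
\begin{equation} \label{gauss}
	\nabla_g r = \partial_r \qquad \text{where } r > 0.
\end{equation}

Since $\|\Pi(b e^{i\lambda r})\| \leq \|b\|$, Proposition \ref{standard prop} is immediate from the following lemma.

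\begin{lem} \label{wave lemma}
There is a function $b \in C_0^\infty(\Omega \cap \{r > 0\})$, independent of $\lambda$ and $\epsilon$, such that $v_\lambda = b e^{i\lambda r}$ satisfies
\[
	\big\| \Pi \big( \lambda^{-\frac{k-1}{2}} \mu - v_\lambda \big) \big\| \leq C(\epsilon + \lambda^{-1}).
\]
\end{lem}

\begin{proof}
Let $a = \theta^{-1/2} h(x')$, so that $2 \partial_r a + a \, \partial_r \log \theta = 0$. Let $F$ be a smooth radial function of $\bar x$ with compact support in $\{r < R\}$. By \eqref{gauss}, $\nabla_g F = F'(r) \partial_r$, and taking the divergence gives $\Delta_g F = \Delta_{\bar x} F + F' \partial_r \log \theta$, where $\Delta_{\bar x}$ is the Euclidean Laplacian on $\R^k$. The terms containing $F'$ thus cancel in the product rule, leaving
\begin{equation} \label{product}
	\Delta_g (aF) = a \, \Delta_{\bar x} F + F \, \Delta_g a.
\end{equation}
By convolution in $\bar x$ with a radial mollifier, \eqref{product} extends to radial distributions $F$ with compact support in $\{r < R\}$.

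We apply this to the outgoing Green function of $\R^k$. This is a locally integrable radial function $G$, smooth away from the origin, such that $(\Delta_{\bar x} + 1) G = \delta_0$ and
\begin{equation} \label{green}
	G(s) = O(s^{-\frac{k-1}{2}}), \qquad G'(s) = c_k s^{-\frac{k-1}{2}} \big( e^{is} + O(s^{-1}) \big)
\end{equation}
for $s$ bounded away from zero, where $c_k$ is a constant.\footnote{Explicitly, $G(s) = \frac{1}{4i} (2\pi s)^{1 - k/2} H^{(1)}_{k/2 - 1}(s)$ and $G'(s) = -\frac{1}{4i} (2\pi s)^{1 - k/2} H^{(1)}_{k/2}(s)$, so \eqref{green} is the leading asymptotics of the Hankel functions \cite[\S\S 10.6, 10.17]{NIST}. For a hypersurface, $G(s) = e^{is}/(2i)$.} The function $G_\lambda(r) = \lambda^{k-2} G(\lambda r)$ solves $(\Delta_{\bar x} + \lambda^2) G_\lambda = \delta_0$. Take $F = \chi G_\lambda$ in \eqref{product}, where $\chi(r)$ is smooth, equal to $1$ near $r = 0$, and compactly supported in $\{r < R\}$. As $a \, \delta_0(\bar x) = \mu$, we obtain the exact identity
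\begin{equation} \label{identity}
	\mu = -2 a \chi' G_\lambda' + (\Delta_g + \lambda^2)(f_1 G_\lambda) - f_2 G_\lambda,
\end{equation}
in which $f_1 = a\chi$ and $f_2 = a \Delta_{\bar x} \chi + \chi \Delta_g a$ belong to $C_0^\infty(\Omega)$ and do not depend on $\lambda$.

By \eqref{green}, the first term on the right of \eqref{identity} equals
\[
	\lambda^{\frac{k-1}{2}} \big( b e^{i\lambda r} + O(\lambda^{-1}) \big), \qquad b = -2 c_k \, a \, \chi'(r) \, r^{-\frac{k-1}{2}},
\]
uniformly on $M$. The operator $\Delta_g + \lambda^2$ commutes with $\Pi$ and has norm at most $3\epsilon\lambda$ on its range. Hence the lemma follows once we show that
\begin{equation} \label{error}
	\|\Pi(f G_\lambda)\| \leq C \lambda^{\frac{k-3}{2}} \qquad \text{for } f = f_1, f_2.
\end{equation}
It suffices to bound $\int_M |f G_\lambda u|$ for each unit vector $u$ in the range of $\Pi$.

Where $r \geq 1/\lambda$, we have $|G_\lambda| \leq C \lambda^{\frac{k-3}{2}} r^{-\frac{k-1}{2}}$ by \eqref{green}. Since $f r^{-\frac{k-1}{2}} \in L^2(M)$, this region contributes $O(\lambda^{\frac{k-3}{2}})$ by Cauchy--Schwarz. Where $r < 1/\lambda$, scaling and the Sobolev trace inequality\footnote{For $s > k/2$, restriction to $\R^d \times \{\bar x\}$ is bounded from $H^s(\R^n)$ to $L^2(\R^d)$, uniformly in $\bar x$.} give, respectively,
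\[
	\int_{r < 1/\lambda} |G_\lambda| \, d\bar x = C \lambda^{-2}, \qquad
	\sup_{\bar x} \int_U |f u| \, \theta \, d\sigma \leq C \|u\|_{H^{\frac{k+1}{2}}(M)} \leq C \lambda^{\frac{k+1}{2}}.
\]
The product of these bounds is again $O(\lambda^{\frac{k-3}{2}})$, which proves \eqref{error}.
\end{proof}


\section{Microlocal tools} \label{tools}

We identify the principal symbol of a classical pseudodifferential operator $Q \in \Psi^0_{\mathrm{cl}}(M)$ with a function $q \in C^\infty(S^*M)$. Every such function occurs, and $Q^*$ has principal symbol $\bar q$. We use the following two facts, for which see \cite[Chapter VIII]{Tay} and \cite[Chapter 4]{Hang}.

\begin{enumerate}
\item[(i)] If $b \in C^\infty(M)$, and $\phi$ is real and smooth with $|d\phi|_g = 1$ near $\supp b$, then
\[
	Q(b e^{i\lambda\phi}) = q(x, d\phi(x)) \, b e^{i\lambda\phi} + O(\lambda^{-1}) \qquad \text{in } L^2(M).
\]
\item[(ii)] (Egorov's theorem) For each fixed $t$, the operator $e^{itP} Q e^{-itP}$ belongs to $\Psi^0_{\mathrm{cl}}(M)$ and has principal symbol $q \circ \Phi_t$.\footnote{Since $b e^{i\lambda\phi} \to 0$ weakly, we need (ii) only modulo compact operators, and this requires no parametrix. Let $Q_s$ be a smooth family with $Q_0 = Q$ and principal symbols $q \circ \Phi_s$. Then $\partial_s Q_s - i[P,Q_s]$ has order $-1$. Integrating the derivative of $e^{-isP} Q_s e^{isP}$ shows that $e^{itP} Q e^{-itP} - Q_t$ is bounded from $L^2$ to $H^1$.}
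\end{enumerate}

Together they show that a wave correlates with its past only along the rays which return.

\begin{prop} \label{correlation prop}
Let $b$ and $\phi$ be as in \textup{(i)}, let $v_\lambda = b e^{i\lambda\phi}$, and set
\[
	\Lambda = \{ (x, d\phi(x)) : x \in \supp b \}, \qquad
	Z_t = \{ x \in \supp b : \Phi_t(x, d\phi(x)) \in \Lambda \}.
\]
If $Z_t$ has measure zero in $M$, then $\langle e^{-itP} v_\lambda, v_\lambda \rangle \to 0$ as $\lambda \to \infty$.
\end{prop}

\begin{proof}
Choose $Q$ with $0 \leq q \leq 1$ and $q = 1$ on $\Lambda$. By (i), $v_\lambda = Q^* v_\lambda + o(1)$ in $L^2$, so
\[
	|\langle e^{-itP} v_\lambda, v_\lambda \rangle| = |\langle Q e^{-itP} v_\lambda, v_\lambda \rangle| + o(1) \leq \|b\| \, \|e^{itP} Q e^{-itP} v_\lambda\| + o(1).
\]
Applying (ii) and then (i) to the last norm gives
\[
	\limsup_{\lambda \to \infty} |\langle e^{-itP} v_\lambda, v_\lambda \rangle| \leq \|b\| \, \big\| q\big(\Phi_t(x,d\phi(x))\big) \, b \big\|.
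\]
Since $\Lambda$ is compact, we may let $q$ tend pointwise to the indicator function of $\Lambda$. By dominated convergence, the right side tends to $\|b\| \, \|b\|_{L^2(Z_t)} = 0$.
\end{proof}


\section{Proof of Theorem \ref{looping theorem}} \label{looping section}

We prove the window estimate of \cite{Wym}. By \eqref{window}, it gives Theorem \ref{looping theorem} on letting first $\lambda \to \infty$ and then $\epsilon \to 0$.

\begin{prop} \label{looping prop}
In the setting of Theorem \ref{looping theorem},
\[
	\|\Pi \mu\|^2 \leq C \epsilon \lambda^{k-1} + C_\epsilon \lambda^{k-2},
\]
where $C_\epsilon$ does not depend on $\lambda$.
\end{prop}

\begin{proof}
Take $v_\lambda = b e^{i\lambda r}$ from Lemma \ref{wave lemma} and put $K_\lambda(t) = \langle e^{-itP} v_\lambda, v_\lambda \rangle$. Then $|K_\lambda(-t)| = |K_\lambda(t)| \leq \|b\|^2$. We claim that
\begin{equation} \label{decay}
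	\lim_{\lambda \to \infty} K_\lambda(t) = 0 \qquad \text{for every } t \geq R.
\end{equation}
The normal frame identifies $U \times S^{k-1}$ with the part of $SN^*\Sigma$ over $U$, and by \eqref{gauss},
\[
	(x, dr(x)) = \Phi_r(x',\omega) \qquad \text{at } x = (x', r\omega), \quad 0 < r < R.
\]
Define $Z_t$ as in Proposition \ref{correlation prop}, with $\phi = r$. If $(x', r\omega) \in Z_t$, then $\Phi_{t + r}(x',\omega)$ lies in $\Phi_s(SN^*\Sigma)$ for some $s \in (0,R)$. As $t + r - s > 0$, this means $(x',\omega) \in \Loop_\Sigma$. Thus $Z_t$ lies in the null set $\Loop_\Sigma \times (0,R)$ in the polar coordinates $(x',\omega,r)$, and Proposition \ref{correlation prop} gives \eqref{decay}.

The function
\[
	\frac{2\epsilon^2}{\epsilon^2 + \tau^2} = \epsilon \int_{-\infty}^\infty e^{-\epsilon|t|} e^{-it\tau} \, dt
\]
is positive, and at least $1$ for $|\tau| \leq \epsilon$. Put $\tau = \lambda_j - \lambda$, multiply by $|\langle v_\lambda, e_j \rangle|^2$, and sum over $j$ to get
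\[
	\|\Pi v_\lambda\|^2 \leq \epsilon \int_{-\infty}^\infty e^{-\epsilon|t|} e^{it\lambda} K_\lambda(t) \, dt
	\leq 2R \|b\|^2 \epsilon + 2\epsilon \int_R^\infty e^{-\epsilon t} |K_\lambda(t)| \, dt.
\]
For fixed $\epsilon$, the last integral tends to $0$ as $\lambda \to \infty$, by \eqref{decay} and dominated convergence. Lemma \ref{wave lemma} now shows that
\[
	\lambda^{1-k} \|\Pi \mu\|^2 \leq 2 \|\Pi v_\lambda\|^2 + C(\epsilon + \lambda^{-1})^2 \leq C\epsilon
\]
once $\lambda$ exceeds some number $L_\epsilon$. For $\lambda \leq L_\epsilon$, Proposition \ref{standard prop} gives $\|\Pi\mu\|^2 \leq C L_\epsilon \lambda^{k-2}$.
\end{proof}


\end{document}
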